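\documentclass[a4paper, 12pt, oneside, reqno]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{Nonlocal Alexandrov Theorem via midpoints of chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Cygan and Grzywny that a bounded domain of constant nonlocal mean curvature is a ball, for radial non-increasing kernels which are not constant near the origin. We do not move planes and we never differentiate the curvature. Instead we test it against the midpoints of parallel chords, which produces an integral with non-negative integrand. If this integral vanishes, then the normals at the two ends of a chord are mirror images, and the domain coincides with its largest inscribed ball. The argument also requires less regularity of the boundary.
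\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with sets whose nonlocal mean curvature is constant. Fix $\alpha\in[0,1]$ and a radial, radially non-increasing kernel $j\colon \R^d\setminus\{0\}\to[0,\infty)$ such that
\begin{equation}\label{eq:int}
\int_{\R^d}\min\{1,|x|^{\alpha}\}\, j(x)\,\ud x<\infty .
\end{equation}
We write $j(r)$ for the value of $j$ on $\{|x|=r\}$. Let $E\subset\R^d$ be a non-empty, bounded, open set with boundary of class $\mathcal C^{1,\alpha}$, where $\mathcal C^{1,0}$ means $\mathcal C^1$. As usual, this means that near each boundary point $E$ is the region on one side of a $\mathcal C^{1,\alpha}$ graph. The nonlocal mean curvature at $x\in\partial E$ is
\begin{equation}\label{eq:H}
H_j(x,E)=\lim_{\varepsilon\downarrow0}\int_{|y-x|\geq\varepsilon}\big(\chi_{E^c}(y)-\chi_E(y)\big)\, j(x-y)\,\ud y .
\end{equation}
The existence of the limit is part of Lemma \ref{lem:layers} below. We prove the following counterpart of Alexandrov's characterization of spheres \cite{Alexandrov}.

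\begin{theorem}\label{thm:main}
Let $j$ and $E$ be as above, with $E$ connected, and assume that
\begin{equation}\label{eq:zero}
\lim_{r\downarrow0}j(r)>j(s)\quad\text{for every } s>0 .
\end{equation}
If $H_j(\cdot,E)$ is constant on $\partial E$, then $E$ is a ball.
\end{theorem}

This contains the main result of Cygan and Grzywny \cite[Theorem 1]{CG}. They reach the same conclusion under \eqref{eq:zero}, assuming that for some $\beta\in(0,2]$
\[
\int_{|x|<1}|x|^{\beta-1}j(x)\,\ud x+\int_{|x|\geq1}j(x)\,\ud x<\infty
\]
and that $\partial E$ is of class $\mathcal C^{1,\beta}$ if $\beta\leq 1$, and of class $\mathcal C^{2,\beta-1}$ if $\beta>1$. These hypotheses imply ours with $\alpha=\max\{\beta-1,0\}$. For $\beta>1$ we thus need one derivative less. They also showed that \eqref{eq:zero} cannot be dropped, see Proposition \ref{prop:sharp}.

For the fractional kernels $|x|^{-d-s}$, $0<s<1$, the theorem goes back to Cabr\'e, Fall, Sol\`a-Morales and Weth \cite{CFSW} and to Ciraolo, Figalli, Maggi and Novaga \cite{CFMN}. Integrable kernels were considered by Biswas, Foss and Radu \cite{BFR}. Bucur and Fragal\`a \cite{BF} treated measurable sets, for locally integrable kernels with an additional restriction on the singularity. All these papers, as well as \cite{CG}, rely on moving planes. That method has to deal with a critical plane which meets $\partial E$ orthogonally. In \cite{CG} this is done by first proving that $H_j(\cdot,E)$ is of class $\mathcal C^1$ and computing its tangential derivative, which is where the extra smoothness of $\partial E$ is spent.

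Our proof has no critical plane, no distinction of cases and no derivative of $H_j$. We multiply the difference of the curvatures at the two ends of a vertical chord by the height of its midpoint, and integrate over all chords. By Fubini's theorem the result is the integral of an explicit non-negative quantity, see \eqref{eq:formula}. If the curvature is constant, neighbouring chords must therefore have their midpoints at the same height, and elementary geometry finishes the proof. The only tools are the theorems of Fubini and Lebesgue, the area formula and the implicit function theorem.

Several of the underlying ideas are not new. Formally, \eqref{eq:formula} is the derivative of the nonlocal perimeter along Brock's continuous Steiner symmetrization \cite{Brock}, although no deformation of $E$ is needed here. The sign in Lemma \ref{lem:two} is a form of the two-interval computation of Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}. The work closest to ours in method is that of G\'omez-Serrano, Park, Shi and Yao \cite[Theorem C]{GPSY}, who used this symmetrization to show that a Lipschitz domain whose Riesz potential is constant on its boundary is a ball. Their kernels are locally integrable and strictly monotone, whereas ours may be non-integrable, discontinuous and compactly supported. Midpoints of chords appear already in Lichtenstein's symmetry theorem for rotating fluids \cite{Lichtenstein}, and recently in a rigidity theorem for ellipsoids \cite{ZQ}. The decomposition of $j$ into indicators of balls is used in \cite{BF,CG}. Finally, Step 2 of our proof is a variant of Boas' characterization of the ball by the angles at the ends of chords \cite{Boas}, and the function $g$ used there is familiar from non-collapsing estimates \cite{Andrews}. No result from these papers is used below.

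\section{Midpoint formula}

From now on $d\geq2$, since on the line a bounded connected open set is an interval. In this section we use neither \eqref{eq:zero} nor connectedness.

After changing $j$ at countably many radii, which affects none of the hypotheses, we have $j(s)=\nu((s,\infty))$ for a positive measure $\nu$ on $(0,\infty)$. We first express $H_j$ through the quantities
\[
h_r(x)=\int_{B_r(x)}(\chi_{E^c}-\chi_E)\,\ud y=|B_r(x)|-2\,|E\cap B_r(x)| .
\]

\begin{lemma}\label{lem:layers}
The function $\omega(r)=r^d\min\{1,r^\alpha\}$ is $\nu$-integrable, and there is $C>0$ such that, for all $x\in\partial E$ and $r>0$,
\[
|h_r(x)|\leq C\omega(r)\qquad\text{and}\qquad H_j(x,E)=\int_0^\infty h_r(x)\,\nu(\ud r).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:int}, $\int\omega\,\ud\nu=\int_0^\infty\omega'(s)j(s)\,\ud s<\infty$. For small $r$, uniformly in $x\in\partial E$, the set $E\cap B_r(x)$ differs from a half-ball only within distance $O(r^{1+\alpha})$ of the tangent plane at $x$. Hence $h_r(x)=O(r^{d+\alpha})$. For the remaining $r$ we use $|h_r(x)|\leq|B_r(x)|$. By Fubini's theorem, the integral in \eqref{eq:H} equals $\int_{(\varepsilon,\infty)}(h_r(x)-h_\varepsilon(x))\,\nu(\ud r)$. The integrand is bounded by $2C\omega(r)$ and $h_\varepsilon(x)\to0$, so dominated convergence applies.
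\end{proof}

A \textit{chord} is an open segment contained in $E$ with both ends on $\partial E$. Choose any orthonormal coordinates in $\R^d=\R^{d-1}\times\R$. For a vertical chord $I=\{x_I\}\times(a_I,b_I)$ we denote its ends and the height of its midpoint by
\[
I^-=(x_I,a_I),\qquad I^+=(x_I,b_I),\qquad m_I=\tfrac12(a_I+b_I).
\]
For subsets of a line, $|\cdot|$ stands for length. We integrate over vertical chords with respect to the measure $\mu$ given by
\[
\int F(I)\,\mu(\ud I)=\int_{\R^{d-1}}\ \sum_{I:\ x_I=x'}F(I)\ \ud x' .
\]
(This is the image of the measure $\ud x/|I(x)|$ on $E$ under the map $x\mapsto I(x)$, where $I(x)$ is the vertical chord through $x$. The map is Borel, as $a_{I(x)}$ and $b_{I(x)}$ are semicontinuous in $x$.) The number of chords on a line is at most the number of points of $\partial E$ on it. So, by the area formula, the total mass of $\mu$ is at most $\mathcal H^{d-1}(\partial E)<\infty$.

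For two vertical chords $I,J$ and $r>0$ we put
\[
D_r(I,J)=|J\cap B_r(I^-)|-|J\cap B_r(I^+)| .
\]
Let $\rho=(r^2-|x_I-x_J|^2)_+^{1/2}$, and let $T(t)=\max\{-\rho,\min\{t,\rho\}\}$ be the truncation at level $\rho$. Then $|J\cap B_r((x_I,t))|=T(t-a_J)-T(t-b_J)$, and therefore
\begin{equation}\label{eq:D}
D_r(I,J)=T(a_I-a_J)+T(b_I-b_J)-T(a_I-b_J)-T(b_I-a_J).
\end{equation}

\begin{lemma}\label{lem:two}
We have $D_r(J,I)=-D_r(I,J)$ and $(m_I-m_J)\,D_r(I,J)\geq0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:D}, because $T$ is odd. For the second we may thus assume that $\delta=m_I-m_J\geq0$. In terms of the even function $G(s)=T(\delta+s)+T(\delta-s)$, formula \eqref{eq:D} reads
\[
D_r(I,J)=G\Big(\frac{|I|-|J|}{2}\Big)-G\Big(\frac{|I|+|J|}{2}\Big).
\]
This is non-negative, since $G'(s)=\chi_{\{|\delta+s|<\rho\}}-\chi_{\{|\delta-s|<\rho\}}\leq0$ for almost every $s>0$.
\end{proof}

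\begin{proposition}\label{prop:formula}
Let $Q(r)=\iint(m_I-m_J)\,D_r(I,J)\,\mu(\ud I)\,\mu(\ud J)$. Then
\begin{equation}\label{eq:formula}
\int m_I\,\big(H_j(I^+,E)-H_j(I^-,E)\big)\,\mu(\ud I)=\int_0^\infty Q(r)\,\nu(\ud r).
\end{equation}
In particular, if $H_j(\cdot,E)$ is constant on $\partial E$, then $Q(r)=0$ for $\nu$-almost every $r$.
\end{proposition}

\begin{proof}
Slicing $E$ into vertical chords gives $|E\cap B_r(x)|=\int|J\cap B_r(x)|\,\mu(\ud J)$. Hence
\[
\int m_I\,\big(h_r(I^+)-h_r(I^-)\big)\,\mu(\ud I)=2\iint m_I\,D_r(I,J)\,\mu(\ud J)\,\mu(\ud I)=Q(r),
\]
where the last equality comes from the antisymmetry of $D_r$. We now integrate with respect to $\nu$ and use Lemma \ref{lem:layers}. Fubini's theorem applies throughout, as $\mu$ is finite, $m_I$ and $D_r$ are bounded, and $|h_r|\leq C\omega(r)$ on $\partial E$. The last assertion holds because $Q\geq0$ by Lemma \ref{lem:two}.
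\end{proof}

\section{Nonlocal Alexandrov Theorem}

Let $n$ be the outer unit normal of $\partial E$. We call a chord $(p,q)$, of any direction, \textit{transversal} if it is tangent to $\partial E$ at neither end. This is an open condition: if $\tilde p,\tilde q\in\partial E$ are close enough to $p,q$, then the segment $(\tilde p,\tilde q)$ is again a transversal chord. Indeed, as $\partial E$ is of class $\mathcal C^1$, transversality persists and keeps two end pieces of fixed length inside $E$, while the rest of the segment stays close to a compact subset of $E$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1. For every transversal chord $(p,q)$,}
\begin{equation}\label{eq:mirror}
n(q)=n(p)-2\,\frac{n(p)\cdot(q-p)}{|q-p|^2}\,(q-p).
\end{equation}
Choose coordinates in which $p=(0,0)$ and $q=(0,L)$ with $L>0$. By the implicit function theorem, near $p$ and $q$ the boundary is given by the graphs of $\mathcal C^1$ functions $a$ and $b$, with $a(0)=0$ and $b(0)=L$. For $x'$ close to $0$, the segment $I_{x'}=\{x'\}\times(a(x'),b(x'))$ is a chord. Let $m=(a+b)/2$.

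Condition \eqref{eq:zero} gives $\nu((0,L))>0$. So, by Proposition \ref{prop:formula}, we can fix $r\in(0,L)$ with $Q(r)=0$. Take $I=I_{x'}$ and $J=I_{y'}$ in \eqref{eq:D}. As $x',y'\to0$ we have $\rho\to r$, and the four arguments of $T$ tend to $0$, $0$, $-L$ and $L$. Thus, for $x',y'$ in a small ball $U$ around $0$, the first two terms are not truncated and the last two cancel:
\[
D_r(I_{x'},I_{y'})=2\big(m(x')-m(y')\big).
\]
By Lemma \ref{lem:two} we may discard all other pairs of chords in $Q(r)$, and we obtain
\[
0=Q(r)\geq2\int_U\int_U\big(m(x')-m(y')\big)^2\,\ud x'\,\ud y' .
\]
Hence $m$ is constant in $U$, and $\nabla b(0)=-\nabla a(0)$. Since $n(p)$ and $n(q)$ are the unit vectors in the directions $(\nabla a(0),-1)$ and $(-\nabla b(0),1)$, they differ only by the sign of the last coordinate. This is \eqref{eq:mirror}.

\medskip
\textit{Step 2. The set $E$ equals its largest inscribed ball.}
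Let $B=B_R(z)$ be a ball of maximal radius contained in $E$, and let $K=\partial B\cap\partial E\neq\emptyset$. At the points of $K$ the two boundaries have the same outer normal. The set $K$ has at least two points, for if $K=\{p\}$, then $z-t\,n(p)$ would be at distance greater than $R$ from $\partial E$ for small $t>0$.

We claim that $K$ is open in $\partial B$. Given $q\in K$, pick $p\in K\setminus\{q\}$ and place the origin at $p$. Then $z=-R\,n(p)$, so that
\[
\partial B\setminus\{p\}=\Big\{g=-\frac1{2R}\Big\},\qquad\text{where}\quad g(y)=\frac{n(p)\cdot y}{|y|^2}.
\]
The segment $(p,q)$ lies in $B$ and is a transversal chord of $E$. Hence $(p,y)$ is a transversal chord for all $y$ in a connected neighbourhood $V$ of $q$ in $\partial E$. By \eqref{eq:mirror},
\[
|y|^2\,\nabla g(y)=n(p)-2\,\frac{n(p)\cdot y}{|y|^2}\,y=n(y),\qquad y\in V .
\]
The gradient of $g$ is thus normal to $V$, so $g$ is constant on $V$, and $V\subset\partial B$. Near $q$ both $V$ and $\partial B$ are graphs over their common tangent plane, so they coincide there. This proves the claim.

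The set $K$ is also closed and the sphere is connected, whence $\partial B\subset\partial E$. The connected set $E$ contains $B$ and does not meet $\partial B$, so $E=B$.
\end{proof}

Connectedness of $E$ entered only in the last line. Without it, Step 2 can be carried out in each component, and shows that every component of $E$ is a ball.

For completeness we recall the observation from \cite[Proposition 4]{CG} that \eqref{eq:zero} is necessary.

\begin{proposition}\label{prop:sharp}
If \eqref{eq:zero} fails, then every smooth domain of sufficiently small diameter has constant nonlocal mean curvature.
\end{proposition}

\begin{proof}
In this case $\nu((0,s))=0$ for some $s>0$. If $\operatorname{diam}E<s$, then $h_r(x)=|B_r(0)|-2|E|$ for all $r\geq s$ and $x\in\partial E$. By Lemma \ref{lem:layers}, $H_j(x,E)$ does not depend on $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexandrov}
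A.~D. Alexandrov,
A characteristic property of spheres,
\emph{Ann. Mat. Pura Appl. (4)} 58 (1962), 303--315.

\bibitem{Andrews}
B.~Andrews,
Noncollapsing in mean-convex mean curvature flow,
\emph{Geom. Topol.} 16 (2012), 1413--1418.

\bibitem{BFR}
A.~Biswas, M.~Foss and P.~Radu,
Nonlocal mean curvature with integrable kernel,
arXiv:2212.01530.

\bibitem{Boas}
H.~P. Boas,
A geometric characterization of the ball and the Bochner--Martinelli kernel,
\emph{Math. Ann.} 248 (1980), 275--278.

\bibitem{Brock}
F.~Brock,
Continuous Steiner-symmetrization,
\emph{Math. Nachr.} 172 (1995), 25--48.

\bibitem{BF}
D.~Bucur and I.~Fragal\`a,
Alexandrov theorem for general nonlocal curvatures: the geometric impact of the kernel,
arXiv:2202.03180.

\bibitem{CFSW}
X.~Cabr\'e, M.~M. Fall, J.~Sol\`a-Morales and T.~Weth,
Curves and surfaces with constant nonlocal mean curvature: meeting Alexandrov and Delaunay,
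\emph{J. Reine Angew. Math.} 745 (2018), 253--280.

\bibitem{CHVY}
J.~A. Carrillo, S.~Hittmeir, B.~Volzone and Y.~Yao,
Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics,
\emph{Invent. Math.} 218 (2019), 889--977.

\bibitem{CFMN}
G.~Ciraolo, A.~Figalli, F.~Maggi and M.~Novaga,
Rigidity and sharp stability estimates for hypersurfaces with constant and almost-constant nonlocal mean curvature,
\emph{J. Reine Angew. Math.} 741 (2018), 275--294.

\bibitem{CG}
W.~Cygan and T.~Grzywny,
Alexandrov Theorem for nonlocal curvature,
arXiv:2410.10199.

\bibitem{GPSY}
J.~G\'omez-Serrano, J.~Park, J.~Shi and Y.~Yao,
Symmetry in stationary and uniformly rotating solutions of active scalar equations,
\emph{Duke Math. J.} 170 (2021), 2957--3038; arXiv:1908.01722.

\bibitem{Lichtenstein}
L.~Lichtenstein,
\emph{Gleichgewichtsfiguren rotierender Fl\"ussigkeiten},
Springer, Berlin, 1933.

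\bibitem{ZQ}
X.~Zhang and D.~Qiu,
Stationarity equations for fractional affine area measures: ellipsoid rigidity and polytopal solutions,
arXiv:2610.21024.

\end{thebibliography}

\end{document}
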